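\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calR}{\mathcal{R}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\wh}[1]{\widehat{#1}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\bmo}{bmo}
\DeclareMathOperator{\dist}{dist}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
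\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[equation]{Remark}

\title[Entangled commutators with two weights]{On entangled commutators with two weights and arbitrary exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42B20}
\keywords{Singular integrals, multi-parameter analysis, commutators, Bloom estimates, compactness, Zygmund dilations}

\begin{document}

\allowdisplaybreaks

\begin{abstract}
We characterize the boundedness and the compactness of commutators $[b,T]$ from a weighted $L^p$ space
to a differently weighted $L^q$ space, for all $1<p,q<\infty$, when $T$ is a non-degenerate singular
integral adapted to the Zygmund dilations $(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3)$. The earlier
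characterizations of Li and Martikainen were unweighted and required $p\le q$. Our weighted sufficiency
results assume the kernel decay under which $T$ itself is bounded with Zygmund weights, and an example shows
that this assumption cannot be dropped. The necessity results and the unweighted theory for $p>q$ hold
without it. In contrast to the unweighted case, there are compact commutators with non-constant symbols.
The main tool is a method that turns one-weight bounds for an arbitrary linear operator into two-weight
bounds for its commutators, in any number of parameters.
\end{abstract}

\maketitle

\section{Introduction}
This paper takes up the study of commutators $[b,T]f=bTf-T(bf)$ in the Zygmund dilation setting at the point
reached by Airta--Li--Martikainen \cite{ALM} and Li--Martikainen \cite{LM}. The dilations in question are
$(x_1,x_2,x_3)\mapsto(sx_1,tx_2,stx_3)$, $s,t>0$. They have two parameters but act on three coordinates, and
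the sets adapted to them are the Zygmund rectangles
$$
\calR_Z:=\{R=I^1\times I^2\times I^3\colon \ell(I^3)=\ell(I^1)\ell(I^2)\}.
$$
The goal of the theory is to obtain estimates whose hypotheses involve these rectangles only.

After the work on convolution operators by Fefferman--Pipher \cite{FP} and Han--Li--Lin--Tan \cite{HLLT},
among others, a general class of Zygmund Calder\'on--Zygmund operators (CZOs) was introduced by
Hyt\"onen--Li--Martikainen--Vuorinen \cite{HLMV}. With $t_i=|x_i-y_i|$, their kernels satisfy
\begin{equation}\label{eq:size}
|K(x,y)|\lesssim \frac{D_\theta(t_1,t_2,t_3)}{t_1t_2t_3},\qquad
D_\theta(t_1,t_2,t_3):=\Big(\frac{t_1t_2}{t_3}+\frac{t_3}{t_1t_2}\Big)^{-\theta},
\end{equation}
for some $\theta\in(0,1]$. They are bounded with all Zygmund $A_p$ weights when $\theta=1$, even if a logarithmic
loss is allowed, and we then say that $T$ has \emph{full decay}. For $\theta<1$ such bounds can fail.

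The following is known about the commutators of a non-degenerate $T$. If $1<p\le q<\infty$ and
$\alpha:=1/p-1/q\le\theta$, then
\begin{equation}\label{eq:LM}
\|[b,T]\|_{L^p\to L^q}\sim\sup_{R\in\calR_Z}|R|^{-\alpha}\osc(b,R),\qquad
\osc(b,R):=\frac1{|R|}\int_R|b-\ave{b}_R|.
\end{equation}
The upper bound for $p=q$ is from \cite{ALM} and the rest is from \cite{LM}. The latter paper also proves that,
for $p\le q$, only constant symbols give compact commutators. It leaves the range $p>q$ open, and it involves no weights.

In one parameter much more is available. Hyt\"onen \cite{Hyt} settled the unweighted case $p>q$, and
Oikari \cite{Oik} obtained the bi-parameter analogue for non-mixed norms. The two-weight theory goes back to
Bloom \cite{Bloom} and Holmes--Lacey--Wick \cite{HLW} for $p=q$. It was extended to $p<q$ by
Hyt\"onen--Oikari--Sinko \cite{HOS}, and to $p>q$ by H\"anninen--Lorist--Sinko \cite{HLS}, who found that the
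right condition is the integrability of a weighted sharp maximal function. The upper bounds in these last two papers rely on sparse
domination, which fails in several parameters \cite{BCOR}. Bi-parameter Bloom estimates for $p=q$ were
proved through dyadic representation theorems in \cite{HPW,LMV}. We are not aware of any previous two-weight
commutator estimate in the Zygmund setting.

Our main result covers all exponents and all pairs of Zygmund weights. We treat weights as multipliers:
$\|f\|_{L^p_w}:=\|fw\|_{L^p}$, and $w\in\calA_p$ means that $w^p$ is a Zygmund $A_p$ weight. Let
$1<p,q<\infty$, $\mu\in\calA_p$ and $\lambda\in\calA_q$. Put $\nu:=\mu/\lambda$, denote its geometric mean over $R$ by
$\nu_R:=\exp\ave{\log\nu}_R$, and set
$$
\calO_\nu(b,R):=\frac{\osc(b,R)}{\nu_R},\qquad M^\#_\nu b:=\sup_{R\in\calR_Z}\calO_\nu(b,R)1_R.
$$
We prove in Theorem \ref{thm:main} that every non-degenerate Zygmund CZO with full decay satisfies
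\begin{equation}\label{eq:main}
\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\sim\|b\|_{\calB}:=
\begin{cases}
\displaystyle\sup_{R\in\calR_Z}|R|^{-\alpha}\calO_\nu(b,R), & p\le q,\quad \alpha:=\frac1p-\frac1q,\\[3mm]
\|M^\#_\nu b\|_{L^r}, & p>q,\quad \frac1r:=\frac1q-\frac1p.
\end{cases}
\end{equation}
These conditions are modelled on those of \cite{Bloom,HOS,HLS}. The lower bound in \eqref{eq:main} holds for every
$\theta\in(0,1]$ (Theorem \ref{thm:nec}). So does the following unweighted characterization, which supplies the
range missing from \cite{LM} (Theorem \ref{thm:Lr}):
$$
\|[b,T]\|_{L^p\to L^q}\sim\inf_{c\in\C}\|b-c\|_{L^r},\qquad p>q.
$$

The remaining restrictions on $\theta$ are genuine. In Appendix \ref{app} we exhibit, for each $\theta<1$, a
non-degenerate operator for which the upper bound in \eqref{eq:main} fails with power weights. The same operator has no
non-trivial bounded commutators $L^p\to L^q$ once $\alpha>\theta$. Thus the condition $\alpha\le\theta$
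in \eqref{eq:LM} is sharp.

We also characterize compactness. Under the assumptions of \eqref{eq:main}, the commutator is compact exactly when
$\|b\|_\calB<\infty$, the function $b$ depends on $x_3$ alone and, in the case $p\le q$, the quantity
$|R|^{-\alpha}\calO_\nu(b,R)$ tends to zero as $R$ degenerates or escapes to infinity (Theorem \ref{thm:comp}).
Without weights this forces $b$ to be constant, for all $p$, $q$ and $\theta$ (Corollary \ref{cor:const}). This should be
compared with the one-parameter case $p>q$, where bounded commutators are automatically compact \cite{HLTY}.
With two weights the rigidity discovered in \cite{LM} disappears: for suitable $\mu$ and $\lambda$,
every smooth compactly supported function of $x_3$ gives a compact commutator (Remark \ref{rem:nonconst}).
For two-weight compactness in one parameter see \cite{LaceyLi,HOS,Weak}.

A few words about the methods. The Cauchy integral trick of \cite{CRW} converts weighted bounds for $T$ into one-weight
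bounds for $[b,T]$, but it does not give Bloom estimates. Theorem \ref{thm:bloom} is a real-variable replacement that does.
We write $[b,T]=\int[1_{\{b>t\}},T]\ud t$ and estimate the integrand with a weight tailored to the level $t$.
This needs only the linearity of $T$, and it works for general families of rectangles.
The closest earlier result is due to Laukkarinen--Lorist \cite{LL}. They deduce Bloom estimates
from weighted estimates for the usual one-parameter weights by passing through sparse domination, a route that is closed here.
Our auxiliary weights $\mu+\lambda(b-t)_+$ were suggested by the block matrix weight of Isralowitz--Pott--Treil \cite{IPT}.
The upper bound for $p>q$ follows from the diagonal one by the Rubio de Francia algorithm, and the case $p<q$ is a direct kernel estimate.

The lower bounds start from the approximate weak factorization (AWF) of \cite{LM}, the Zygmund version of the method of
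\cite{Hyt}. For $p>q$ we use random signs as in \cite{Hyt}. The sparse families used there and in \cite{HLS} are replaced by
a factorization in $L^{r'}(\ell^1)$, which is insensitive to the way the rectangles overlap.

\subsection*{Notation}
We write $\ave{f}_E:=|E|^{-1}\int_Ef$ and $\ave{f,g}:=\int fg$, so that the dual of $L^q_\lambda$ is $L^{q'}_{1/\lambda}$.
A weight is a measurable function with values in $(0,\infty)$ a.e., and $w_R:=\exp\ave{\log w}_R$. Note that
$(vw)_R=v_Rw_R$ and $w_R\le\ave{w}_R$. Symbols $b\in L^1_{\loc}$ may be complex valued. The notation $A\lesssim B$ allows a constant depending on
the exponents, on $T$ and on upper bounds for the characteristics of the weights; $A\sim B$ means $A\lesssim B\lesssim A$.
Outside Section \ref{sec:diag}, and unless stated otherwise, $1<p,q<\infty$, $\mu\in\calA_p$, $\lambda\in\calA_q$, and
$\nu$, $\alpha$, $r$, $\calB$ are as in \eqref{eq:main}.

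\section{Zygmund weights and necessity results}
\subsection{Weights and oscillations}\label{sec:weights}
In this subsection it costs nothing to work with a more general family than $\calR_Z$. Call a family $\calR$ of
half-open axis-parallel rectangles in $\R^d$ \emph{divisible} if every bounded set is contained in a member of $\calR$,
and if there are integers $n_1,\dots,n_d\ge2$ such that cutting the $i$th side of any $R\in\calR$ into $n_i$ equal parts,
for all $i$ at once, produces members of $\calR$. Doing this $k$ times gives a partition $\calD_k(R)$ of $R$, and we set
$\calD(R):=\bigcup_{k\ge0}\calD_k(R)$. The family $\calR_Z$ is divisible with $(n_1,n_2,n_3)=(2,2,4)$.
Since $\calD(R)$ is a regular one-parameter filtration, the dyadic maximal, John--Nirenberg and reverse H\"older inequalities
hold in it, uniformly in $R$.

For $1\le p<\infty$ we write $w\in\calA_p$ if
$$
[w]_p:=\sup_{R\in\calR}\ave{w^p}_R^{1/p}\ave{w^{-p'}}_R^{1/p'}<\infty,
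$$
with the usual interpretation when $p'=\infty$. Thus $[1/w]_{p'}=[w]_p$ for $p>1$, and H\"older's inequality gives
\begin{equation}\label{eq:logconvex}
[w_0^{1-\kappa}w_1^{\kappa}]_{p}\le[w_0]_{p_0}^{1-\kappa}[w_1]_{p_1}^{\kappa},\qquad
\frac1p=\frac{1-\kappa}{p_0}+\frac{\kappa}{p_1},\quad 0<\kappa<1.
\end{equation}
Let $\|h\|_{\bmo}:=\sup_{R\in\calR}\osc(h,R)$. By Jensen's inequality $\ave{w}_R\le[w]_pw_R$, and so
\begin{equation}\label{eq:logbmo}
\osc(\log w,R)=2\ave{\log^+(w/w_R)}_R\le2[w]_p.
\end{equation}
We will often use that composition with a $1$-Lipschitz function at most doubles the oscillation.

\begin{lem}\label{lem:weights}
Let $1<p<\infty$ and $w\in\calA_p$. There are $0<\eta_0<\min(1/p,1/p')$ and $\delta>0$, depending on $w$ only through an upper
bound for $[w]_p$, such that the following hold for all $R\in\calR$.
\begin{enumerate}
\item $\ave{w^s}_R^{1/s}\lesssim w_R$ if $1/s\ge1/p-\eta_0$, and $\ave{w^{-s}}_R^{1/s}\lesssim1/w_R$ if $1/s\ge1/p'-\eta_0$.
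\item $[we^h]_p\lesssim1$ for all real $h$ with $\|h\|_{\bmo}\le\delta$.
\end{enumerate}
\end{lem}
\begin{proof}
Jensen's inequality gives $\ave{w^{-p'}}_R^{-1/p'}\le w_R\le\ave{w^p}_R^{1/p}$. This yields (1) for $s=p$ and $s=p'$,
respectively, and the reverse H\"older inequality for $w^p$ and $w^{-p'}$ improves the exponents.
If $\delta$ is small, the John--Nirenberg inequality gives $\ave{e^{|h-\ave{h}_R|/\eta_0}}_R\lesssim1$.
Now (2) follows from (1) by H\"older's inequality.
\end{proof}

The next lemma is a form of the well-known weighted John--Nirenberg inequality.
\begin{lem}\label{lem:JN}
Let $1<s<u<\infty$, $R\in\calR$ and $v\ge0$. Suppose that the weight $w$ satisfies
$$
\ave{w^u}_Q^{1/u}\lesssim w_Q\quad\text{and}\quad w_Q\osc(b,Q)\le\ave{v}_Q\qquad\text{for all }Q\in\calD(R).
$$
Then $\|(b-\ave{b}_R)w\|_{L^s(R)}\lesssim\|v\|_{L^s(R)}$.
\end{lem}
\begin{proof}
The usual stopping time argument in $\calD(R)$ (see \cite{LOR,Hyt}) gives a family $\calS\subset\calD(R)$ and disjoint sets
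$E_Q\subset Q$, $Q\in\calS$, with $|E_Q|\ge|Q|/2$, such that
$|b-\ave{b}_R|\lesssim\sum_{Q\in\calS}\osc(b,Q)1_Q$ a.e.\ on $R$. Let $M$ be the maximal operator of $\calD(R)$.
For $h\ge0$ we get
\begin{align*}
\int_R|b-\ave{b}_R|wh&\lesssim\sum_{Q\in\calS}|Q|\osc(b,Q)w_Q\ave{h^{u'}}_Q^{1/u'}
\lesssim\sum_{Q\in\calS}|E_Q|\ave{v}_Q\ave{h^{u'}}_Q^{1/u'}\\
&\le\int_RMv\,(Mh^{u'})^{1/u'}\lesssim\|v\|_{L^s(R)}\|h\|_{L^{s'}(R)},
\end{align*}
since $u'<s'$.
\end{proof}

From now on $\calR=\calR_Z$, except in Section \ref{sec:diag}. Fefferman--Pipher \cite{FP} proved that
$M_Zf:=\sup_{R\in\calR_Z}\ave{|f|}_R1_R$ is bounded on $L^p_w$ for all $1<p<\infty$ and $w\in\calA_p$.
By extrapolation \cite[Chapter 3]{CMP} we also have, for these $p$ and $w$,
\begin{equation}\label{eq:FS}
\Big\|\Big(\sum_j(M_Zf_j)^2\Big)^{1/2}\Big\|_{L^p_w}\lesssim\Big\|\Big(\sum_j|f_j|^2\Big)^{1/2}\Big\|_{L^p_w}.
\end{equation}
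For a non-zero $0\le h\in L^p_w$, the \emph{Rubio de Francia majorant} of $h$ in $L^p_w$ is
$W:=\sum_{k\ge0}(2N)^{-k}M_Z^kh$, where $N$ is the norm of $M_Z$ on $L^p_w$. It satisfies
\begin{equation}\label{eq:RdF}
h\le W,\qquad\|W\|_{L^p_w}\le2\|h\|_{L^p_w},\qquad[W]_1\le2N\lesssim1.
\end{equation}

\subsection{Zygmund CZOs and their commutators}
We use the term Zygmund CZO with exponent $\theta$ in the sense of \cite{HLMV} and \cite[Section 3]{LM}.
Apart from the continuity of the kernel, which enters only through Lemma \ref{lem:AWF}, we need the following properties.
Below $I,J\subset\R$ are intervals and $P,Q\subset\R^2$ are rectangles with $\dist(P,Q)>0$.
\begin{itemize}
\item[(T1)] $T$ is bounded on $L^s$ for all $1<s<\infty$.
\item[(T2)] There is a kernel $K$ satisfying \eqref{eq:size} such that
$\ave{Tf,g}=\iint K(x,y)f(y)g(x)\ud y\ud x$ for $f=1_{I\times P}$ and $g=1_{J\times Q}$ with $\dist(I,J)>0$.
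\item[(T3)] By the size estimate for the partial kernels,
$$
|\ave{T1_{I\times P},1_{I\times Q}}|\lesssim\int_Q\int_P\frac{|I|D_\theta(|I|,t_2,t_3)}{t_2t_3}\ud y_2\ud y_3\ud x_2\ud x_3.
$$
\end{itemize}
We say that $T$ has \emph{full decay} if $\theta=1$, where we allow the logarithmic correction to $D_1$ that is allowed in \cite{HLMV}.
Such an operator satisfies (T1)--(T3) with every $\theta<1$. By the main theorem of \cite{HLMV} it also has the following property.
\begin{itemize}
\item[(T4)] For $1<p<\infty$ and $w\in\calA_p$, the operator $T$ is bounded on $L^p_w$, with a bound depending on $w$ only
through an upper bound for $[w]_p$.
\end{itemize}

\begin{defn}[\cite{LM}]
The operator $T$ is \emph{non-degenerate} if, given $y\in\R^3$ and $\delta_1,\delta_2>0$, one can find $x$ with
$t_1>\delta_1$, $t_2>\delta_2$, $t_3>\delta_1\delta_2$ and $|K(x,y)|\gtrsim(\delta_1\delta_2)^{-2}$.
\end{defn}

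Since $b$ is only locally integrable, we define the commutator weakly. Let $\calF_b$ consist of the bounded functions
that vanish outside some bounded set on which $b$ is bounded. This class is dense in $L^p_\mu$ and in $L^{q'}_{1/\lambda}$. Put
$$
\Lambda_b(f,g):=\ave{Tf,bg}-\ave{T(bf),g},\qquad f,g\in\calF_b.
$$
We let $\|[b,T]\|_{L^p_\mu\to L^q_\lambda}$ be the norm of this form on $L^p_\mu\times L^{q'}_{1/\lambda}$. When it is finite,
$\calC\colon L^p_\mu\to L^q_\lambda$ denotes the operator that represents the form.

Suppose that $b$ is real and that $|b|<N$ wherever $f$ or $g$ is non-zero. There we have $b=-N+\int_{-N}^N1_{\{b>t\}}\ud t$, and so
\begin{equation}\label{eq:layer}
\Lambda_b(f,g)=\int_\R\big[\ave{T(1_{\{b\le t\}}f),1_{\{b>t\}}g}-\ave{T(1_{\{b>t\}}f),1_{\{b\le t\}}g}\big]\ud t.
\end{equation}
This identity holds for any linear operator $T$ that is bounded on some $L^s$, $1<s<\infty$.

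\begin{lem}\label{lem:rep}
Let $T$ be a Zygmund CZO, and let $f,g$ be bounded functions with bounded support.
\begin{enumerate}
\item If the projections of the supports to the $x_3$-axis have positive distance, then
$\ave{Tf,g}=\iint K(x,y)f(y)g(x)\ud y\ud x$.
\item If $b$ depends only on $x_3$ and $f,g\in\calF_b$, then
\begin{equation}\label{eq:rep}
\Lambda_b(f,g)=\iint(b(x)-b(y))K(x,y)f(y)g(x)\ud y\ud x
\end{equation}
whenever the integral converges absolutely.
\end{enumerate}
\end{lem}
\begin{proof}
(1) For $t_3\ge c>0$ we have $|K(x,y)|\lesssim_c(t_1t_2)^{\theta-1}$, which is locally integrable. Hence both sides are
continuous in $f,g\in L^2$, as long as the supports stay bounded and uniformly separated in $x_3$. So we may assume that
$f=1_{I\times P}$ and $g=1_{J\times Q}$, where $P,Q$ are separated in $x_3$ and $I,J$ are dyadic intervals of equal length.
If $I\cap J=\emptyset$, the claim follows from (T2) and continuity. If $I=J$, cut $I$ into $n$ equal parts.
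The pairs of distinct parts have just been handled. By (T3) and \eqref{eq:size}, the $n$ diagonal pairs contribute
$O(n\cdot n^{-1-\theta})$ to each side. Let $n\to\infty$.

(2) We may assume that $b$ is real. Since $\int|1_{\{b>t\}}(x)-1_{\{b>t\}}(y)|\ud t=|b(x)-b(y)|$, the kernel integrals
corresponding to the two pairings in \eqref{eq:layer} converge absolutely for a.e.\ $t$. Fix such a $t$. The sets $\{b\le t\}$ and
$\{b>t\}$ are determined by two disjoint subsets of the $x_3$-axis. Exhaust these, up to null sets, by compact sets and apply (1).
By $L^2$ continuity and dominated convergence, both pairings equal their kernel integrals. Fubini's theorem finishes the proof.
\end{proof}

\subsection{Necessity results for boundedness}
We quote the outcome of the Zygmund AWF from \cite[Section 2]{LM}.
\begin{lem}[\cite{LM}]\label{lem:AWF}
Let $T$ be a non-degenerate Zygmund CZO and $b\in L^1_{\loc}$. Each $R=I^1\times I^2\times I^3\in\calR_Z$ has a translate
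$\wt R=\wt I^1\times\wt I^2\times\wt I^3$ with $\dist(I^i,\wt I^i)\sim\ell(I^i)$, $i=1,2,3$, for which there are functions
$|\varphi_{R,j}|\le1_R$ and $|\psi_{R,j}|\le1_{\wt R}$, $j=1,2$, such that
$$
|R|\osc(b,R)\lesssim\sum_{j=1}^2\Big|\iint(b(x)-b(y))K(x,y)\varphi_{R,j}(y)\psi_{R,j}(x)\ud y\ud x\Big|.
$$
\end{lem}
Multiplying $\psi_{R,j}$ by a unimodular constant, we may take each double integral to be non-negative.
If the commutator is bounded, this integral equals $\ave{\calC\varphi_{R,j},\psi_{R,j}}$. To see this, multiply both functions by
$1_{\{|b|\le n\}}$, use Lemma \ref{lem:rep}(1) and let $n\to\infty$. Therefore
\begin{equation}\label{eq:AWF}
|R|\osc(b,R)\lesssim\sum_{j=1}^2\ave{\calC\varphi_{R,j},\psi_{R,j}}.
\end{equation}
Fix a constant $A\ge1$ so large that $\wt R$ always lies in the Zygmund rectangle $\wh R$ that is concentric with $R$ and has side lengths
$A\ell(I^1)$, $A\ell(I^2)$, $A^2\ell(I^3)$.

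\begin{thm}\label{thm:nec}
Let $T$ be a non-degenerate Zygmund CZO with any exponent $\theta\in(0,1]$, and let $b\in L^1_{\loc}$. For all
$1<p,q<\infty$, $\mu\in\calA_p$ and $\lambda\in\calA_q$ we have
$$
\|b\|_\calB\lesssim\|[b,T]\|_{L^p_\mu\to L^q_\lambda}.
$$
\end{thm}
\begin{proof}
We may assume that the commutator is bounded. Suppose first that $p\le q$. By Lemma \ref{lem:weights}, the functions
$u_{R,j}:=\varphi_{R,j}/(|R|^{1/p}\mu_R)$ are uniformly bounded in $L^p_\mu$. Moreover,
$\lambda_R\lesssim\ave{\lambda}_{\wh R}\lesssim\lambda_{\wh R}$, so that
$\|\psi_{R,j}/\lambda\|_{L^{q'}}\lesssim|R|^{1/q'}/\lambda_R$. As $1/p+1/q'=1+\alpha$, the estimate \eqref{eq:AWF} gives
\begin{equation}\label{eq:single}
|R|^{-\alpha}\calO_\nu(b,R)\lesssim\sum_{j=1}^2\|\calC u_{R,j}\|_{L^q_\lambda}\lesssim\|\calC\|.
\end{equation}

Let now $p>q$. The quantity $\calO_\nu(b,R)$ depends continuously on $R$, so countably many rectangles suffice in the
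definition of $M^\#_\nu b$. By monotone convergence it is enough to estimate
$$
m:=\max_{R\in\calG}\calO_\nu(b,R)1_R=\sum_{R\in\calG}\calO_\nu(b,R)1_{E_R},
$$
where $\calG\subset\calR_Z$ is finite and the sets $E_R\subset R$ are disjoint. Take $h\ge0$ with $\|h\|_{L^{r'}}=1$ and put
$$
\gamma_R:=\frac1{|R|}\int_{E_R}h,\qquad\Gamma:=\sum_{R\in\calG}\gamma_R1_R.
$$
We discard the rectangles with $\gamma_R=0$. For $k\ge0$ we have $\int\Gamma k\le\int hM_Zk$, and hence $\|\Gamma\|_{L^{r'}}\lesssim1$. Define
$$
F_R:=\gamma_R^{1/2}\Gamma^{r'/p-1/2}1_R,\qquad G_R:=\gamma_R^{1/2}\Gamma^{r'/q'-1/2}1_R.
$$
Since $1/p+1/q'=1/r'$, we have $F_RG_R=\gamma_R1_R$. In addition,
\begin{equation}\label{eq:factor}
\Big(\sum_RF_R^2\Big)^{1/2}=\Gamma^{r'/p},\qquad\Big(\sum_RG_R^2\Big)^{1/2}=\Gamma^{r'/q'}.
\end{equation}
Let $a_R$ and $d_R$ be the geometric means over $R$ of $F_R/\mu$ and $G_R\lambda$, respectively. Then
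$$
a_Rd_R=\gamma_R/\nu_R,\qquad a_R1_R\le M_Z(F_R/\mu),\qquad d_R1_{\wh R}\lesssim M_Z(G_R\lambda).
$$
With independent random signs $\eps_R$, set $f_j:=\sum_R\eps_Ra_R\varphi_{R,j}$ and $g_j:=\sum_R\eps_Rd_R\psi_{R,j}$.
Using \eqref{eq:AWF} and $1/p+1/q'<1$, we obtain
\begin{align*}
\int mh=\sum_Ra_Rd_R|R|\osc(b,R)&\lesssim\sum_{j=1}^2\E\ave{\calC f_j,g_j}\\
&\le\|\calC\|\sum_{j=1}^2\big(\E\|f_j\|_{L^p_\mu}^p\big)^{1/p}\big(\E\|g_j\|_{L^{q'}_{1/\lambda}}^{q'}\big)^{1/q'}.
\end{align*}
By Khintchine's inequality, \eqref{eq:FS} and \eqref{eq:factor},
$$
\big(\E\|f_j\|_{L^p_\mu}^p\big)^{1/p}\lesssim\Big\|\Big(\sum_RM_Z(F_R/\mu)^2\Big)^{1/2}\Big\|_{L^p_\mu}
\lesssim\|\Gamma^{r'/p}\|_{L^p}\lesssim1.
$$
The factor with $g_j$ is estimated in the same way. Thus $\|m\|_{L^r}\lesssim\|\calC\|$.
\end{proof}

This already settles the unweighted problem for $p>q$.
\begin{thm}\label{thm:Lr}
Let $T$ be a non-degenerate Zygmund CZO with any exponent $\theta\in(0,1]$, let $b\in L^1_{\loc}$ and let $1<q<p<\infty$. Then
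$$
\|[b,T]\|_{L^p\to L^q}\sim\inf_{c\in\C}\|b-c\|_{L^r}.
$$
\end{thm}
\begin{proof}
The upper bound follows from $\Lambda_b=\Lambda_{b-c}$, H\"older's inequality and (T1). Conversely, let the commutator be bounded.
Lemma \ref{lem:JN} with $w=1$ and $v=M^\#_1b$, followed by Theorem \ref{thm:nec}, gives
$$
\|b-\ave{b}_R\|_{L^r(R)}\lesssim\|M_1^\#b\|_{L^r}\lesssim\|\calC\|,\qquad R\in\calR_Z.
$$
Apply this to $R_n:=[-2^n,2^n)^2\times[-2^{2n+1},2^{2n+1})$. We get
$|\ave{b}_{R_{n+1}}-\ave{b}_{R_n}|\lesssim|R_n|^{-1/r}\|\calC\|$, so $\ave{b}_{R_n}$ converges to some $c$.
Fatou's lemma yields $\|b-c\|_{L^r}\lesssim\|\calC\|$.
\end{proof}

\section{Sufficiency result in the diagonal}\label{sec:diag}
In this section $\calR$ is any divisible family in $\R^d$, the classes $\calA_p$ are formed with $\calR$, and $T$ need not have a kernel.
We fix $1<p<\infty$ and $\mu,\lambda\in\calA_p$, and put
$$
\nu:=\mu/\lambda,\qquad\|b\|_{\bmo(\nu)}:=\sup_{R\in\calR}\frac{\osc(b,R)}{\nu_R}.
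$$
This is the usual Bloom space, since $\nu_R\le\ave{\nu}_R\le\ave{\mu^p}_R^{1/p}\ave{\lambda^{-p'}}_R^{1/p'}\lesssim\nu_R$.
We first show that its elements generate weights.

\begin{lem}\label{lem:newweight}
If $a\ge0$ and $\|a\|_{\bmo(\nu)}\le1$, then $[\mu+\lambda a]_p\lesssim1$.
\end{lem}
\begin{proof}
Fix $R\in\calR$, and write $m:=\ave{a}_R$ and $\omega:=\mu+\lambda a$. We use Lemma \ref{lem:JN} twice, with
$(s,w,v)=(p,\lambda,\mu)$ and with $(s,w,v)=(p',1/\mu,1/\lambda)$. Together with Lemma \ref{lem:weights} this gives
$$
\ave{|a-m|^p\lambda^p}_R^{1/p}\lesssim\mu_R,\qquad\ave{|a-m|^{p'}\mu^{-p'}}_R^{1/p'}\lesssim1/\lambda_R.
$$
The first estimate implies $\ave{\omega^p}_R^{1/p}\lesssim\mu_R+m\lambda_R$. On the other hand, we have the pointwise bounds
$$
\frac1\omega\le\frac1\mu,\qquad\frac m\omega\le\frac{a+|a-m|}\omega\le\frac1\lambda+\frac{|a-m|}\mu.
$$
So the second estimate implies $(\mu_R+m\lambda_R)\ave{\omega^{-p'}}_R^{1/p'}\lesssim1$.
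\end{proof}

\begin{thm}\label{thm:bloom}
Let $\calR$ be divisible and $1<p<\infty$. Let $T$ be a linear operator on $L^p(\R^d)$ such that, for some increasing function $\Phi$,
$$
\|Tf\|_{L^p_w}\le\Phi([w]_p)\|f\|_{L^p_w}\qquad\text{for all }w\in\calA_p\text{ and }f\in L^p\cap L^p_w.
$$
Then for all $\mu,\lambda\in\calA_p$ and $b\in L^1_{\loc}$ we have
$$
\|[b,T]\|_{L^p_\mu\to L^p_\lambda}\le C\Phi(C)\|b\|_{\bmo(\mu/\lambda)},
$$
where $C$ depends only on $p$, on $n_1,\dots,n_d$ and on upper bounds for $[\mu]_p$ and $[\lambda]_p$.
\end{thm}
\begin{proof}
We may assume that $b$ is real and $\|b\|_{\bmo(\nu)}\le1/2$. For $t\in\R$ define
$$
\omega_t^+:=\mu\Big(1+\frac{(b-t)_+}\nu\Big),\qquad\omega_t^-:=\lambda\Big(1+\frac{(t-b)_+}\nu\Big)^{-1}.
$$
The functions $(b-t)_+$ and $(t-b)_+$ have $\bmo(\nu)$ norm at most $1$. Since $\omega_t^+=\mu+\lambda(b-t)_+$,
Lemma \ref{lem:newweight} gives $[\omega_t^+]_p\lesssim1$. Next, $1/\omega_t^-=\lambda^{-1}+\mu^{-1}(t-b)_+$, and the weights
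$\lambda^{-1},\mu^{-1}\in\calA_{p'}$ again have the quotient $\nu$. Hence the same lemma, with exponent $p'$, gives
$[\omega_t^-]_p\lesssim1$. Both bounds are uniform in $t$.

For a small $\eps>0$ let
\begin{align*}
\omega_t&:=(\omega_t^+)^{1/p'}(\omega_t^-)^{1/p}\Big(\frac{\omega_t^+\omega_t^-}{\mu\lambda}\Big)^{\eps}\\
&\phantom{:}=\mu^{1/p'}\lambda^{1/p}\Big(1+\frac{(b-t)_+}\nu\Big)^{1/p'+\eps}\Big(1+\frac{(t-b)_+}\nu\Big)^{-1/p-\eps}.
\end{align*}
On the first line, the product of the first two factors lies uniformly in $\calA_p$ by \eqref{eq:logconvex}. The logarithm of the third
factor has $\bmo$ norm $\lesssim\eps$ by \eqref{eq:logbmo}. Thus Lemma \ref{lem:weights}(2) lets us fix $\eps$, independently of $t$ and $b$,
so that $[\omega_t]_p\le C$ for all $t$.

The point of this choice is that, for a.e.\ $x$,
\begin{align*}
\int_{b(x)}^\infty\omega_t(x)^p\ud t&=\mu(x)^{p-1}\lambda(x)\int_0^\infty\Big(1+\frac s{\nu(x)}\Big)^{-1-p\eps}\ud s
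=\frac{\mu(x)^p}{p\eps},\\
\int_{-\infty}^{b(x)}\omega_t(x)^{-p'}\ud t&=\mu(x)^{-1}\lambda(x)^{1-p'}\int_0^\infty\Big(1+\frac s{\nu(x)}\Big)^{-1-p'\eps}\ud s
=\frac{\lambda(x)^{-p'}}{p'\eps}.
\end{align*}
Let $f,g\in\calF_b$. We use the boundedness of $T$ on $L^p_{\omega_t}$ for each $t$, and then H\"older's inequality in $t$:
\begin{align*}
\int_\R|\ave{T(1_{\{b\le t\}}f)&,1_{\{b>t\}}g}|\ud t\\
&\le\Phi(C)\Big(\int_\R\int_{\{b\le t\}}|f|^p\omega_t^p\ud x\ud t\Big)^{1/p}
\Big(\int_\R\int_{\{b>t\}}|g|^{p'}\omega_t^{-p'}\ud x\ud t\Big)^{1/p'}\\
&\le\frac{\Phi(C)}\eps\|f\|_{L^p_\mu}\|g\|_{L^{p'}_{1/\lambda}}.
\end{align*}
This bounds the first term in \eqref{eq:layer}. The second term is the first one for the symbol $-b$, because
$|\{b=t\}|=0$ for all but countably many $t$.
\end{proof}

\begin{rem}
Cubes, products of cubes and the flag rectangles of \cite{FLM} all form divisible families. Thus Theorem \ref{thm:bloom} derives the
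Bloom upper bounds for $[b,T]$ in \cite{HLW,HPW,LMV} from the one-weight bounds for $T$. It also gives Bloom estimates for the
flag operators of \cite{FLM}.
\end{rem}

\section{Sufficiency results in the off-diagonal}
We return to $\calR=\calR_Z$.

\subsection{The case $p>q$}
The construction below is the usual extrapolation step; compare \cite{Duo}.
\begin{prop}\label{prop:UV}
Let $T$ be a Zygmund CZO with full decay, $p>q$ and $0<\|b\|_\calB<\infty$. There are weights $U,V$ with
$\|U\|_{L^r}+\|V\|_{L^r}\lesssim\|b\|_\calB$ such that, for all $f,g\in\calF_b$,
\begin{equation}\label{eq:UV}
|\Lambda_b(f,g)|\lesssim\min\big(\|f\mu U\|_{L^q}\|g/\lambda\|_{L^{q'}},\ \|f\mu\|_{L^p}\|gV/\lambda\|_{L^{p'}}\big).
\end{equation}
In particular, $\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\lesssim\|b\|_\calB$.
\end{prop}
\begin{proof}
Put $m:=M^\#_\nu b$ and $\kappa:=p'/r\in(0,1)$. Let $W$ be the Rubio de Francia majorant of $\mu m^{1/\kappa}$ in
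$L^{p'}_{1/\mu}$, and let $U:=(W/\mu)^\kappa$. By \eqref{eq:RdF} we have $U\ge m$ and $\|U\|_{L^r}\lesssim\|m\|_{L^r}$.
Since $\mu U=\mu^{1-\kappa}W^\kappa$ and $1/q=(1-\kappa)/p+\kappa$, the inequality \eqref{eq:logconvex} gives $[\mu U]_q\lesssim1$.
The same construction with $(q',p',1/\lambda)$ in place of $(p,q,\mu)$ produces $V\ge m$ with $\|V\|_{L^r}\lesssim\|m\|_{L^r}$ and
$[\lambda/V]_p\lesssim1$.

For every $R\in\calR_Z$ we have
$$
\osc(b,R)\le\nu_R\inf_Rm\le\min\big((\nu U)_R,(\nu V)_R\big).
$$
By (T4) we may apply Theorem \ref{thm:bloom}, once with the exponent $q$ and the weights $\mu U,\lambda$, and once with the exponent $p$ and
the weights $\mu,\lambda/V$. This gives \eqref{eq:UV}. The last claim follows by H\"older's inequality.
\end{proof}

\subsection{The case $p<q$}
As in the unweighted theory of \cite{LM}, the symbol turns out to depend on $x_3$ alone. We isolate a criterion that will also be used for compactness.
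For $R_0=I^1\times I^2\times I^3\in\calR_Z$ and $i\in\{1,2\}$, let $\calP_n^i(R_0)$ consist of the $n^2$ Zygmund rectangles obtained by
keeping $I^i$ and cutting each of the other two sides into $n$ equal parts.

\begin{lem}\label{lem:x3}
Suppose that for all $R_0\in\calR_Z$ and $i\in\{1,2\}$ we have
\begin{equation}\label{eq:thin}
\lim_{n\to\infty}\sum_{R\in\calP^i_n(R_0)}|R|\osc(b,R)=0.
\end{equation}
Then $b$ agrees a.e.\ with a function of $x_3$. The condition \eqref{eq:thin} holds if $p<q$ and $\|b\|_\calB<\infty$.
\end{lem}
\begin{proof}
Let $\ave{b}_{I^i}$ be the average in the variable $x_i$ only. For $R\in\calP_n^i(R_0)$ we have
$\int_R|b-\ave{b}_{I^i}|\le2|R|\osc(b,R)$. Summing over $R$ and letting $n\to\infty$ shows that $b=\ave{b}_{I^i}$ a.e.\ on $R_0$.
As $R_0$ is arbitrary, $b$ does not depend on $x_i$.

If $p<q$, then $\sigma:=\nu^{1/(1+\alpha)}$ is locally integrable by H\"older's inequality, and
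$$
|R|\osc(b,R)\le\|b\|_\calB|R|^{1+\alpha}\nu_R\le\|b\|_\calB\Big(\int_R\sigma\Big)^{1+\alpha}.
$$
Since $\alpha>0$ and $\max_{R\in\calP_n^i(R_0)}\int_R\sigma\to0$, we get \eqref{eq:thin}.
\end{proof}

The following embedding is a special case of the results of Tanaka--Yabuta \cite{TY}. We include the short proof.
\begin{lem}\label{lem:embed}
If $1<a<c<\infty$, then $\sum_R(|R|^{1/a}\ave{|H|}_R)^c\lesssim\|H\|_{L^a}^c$, where the sum is over all products of three dyadic intervals.
\end{lem}
\begin{proof}
On the line, let $\Omega_k$ be the set where the dyadic maximal function of $H$ exceeds $2^k$. Since $c>a$, we have
$\sum_{I\subset J}|I|^{c/a}\lesssim|J|^{c/a}$ for each dyadic $J$. Grouping the intervals by the size of $\ave{|H|}_I$, we get
$$
\sum_I|I|^{c/a}\ave{|H|}_I^c\lesssim\sum_k2^{kc}|\Omega_k|^{c/a}\le\Big(\sum_k2^{ka}|\Omega_k|\Big)^{c/a}\lesssim\|H\|_{L^a}^c.
$$
Apply this in one variable at a time, using Minkowski's inequality to move the $\ell^c$ norm inside the $L^a$ norm.
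\end{proof}

For $R\in\calR_Z$ with center $c_R$, put $\rho(R):=|c_R|+|\log\ell(I^1)|+|\log\ell(I^2)|$. The vanishing condition relevant to compactness is
\begin{equation}\label{eq:vanish}
|R|^{-\alpha}\calO_\nu(b,R)\to0\qquad\text{as }\rho(R)\to\infty.
\end{equation}

\begin{prop}\label{prop:pq}
Let $T$ be a Zygmund CZO with full decay and $p<q$. Then $\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\lesssim\|b\|_\calB$.
If $\|b\|_\calB<\infty$ and \eqref{eq:vanish} holds, the commutator is compact.
\end{prop}
\begin{proof}
Assume that $\|b\|_\calB<\infty$. By Lemma \ref{lem:x3}, $b$ is a function of $x_3$. Fix $0<\eta<\alpha$ so small that
Lemma \ref{lem:weights}(1) holds with $\eta_0=3\eta$ for both $\mu$ and $\lambda$. Define exponents by
$$
\frac1\tau=\frac1q-2\eta,\qquad\frac1\sigma=\frac1{p'}-2\eta,\qquad\frac1{p_0}=\frac1p+\eta,\qquad\frac1{q_0}=\frac1{q'}+\eta,
$$
and set
$$
o(R):=|R|^{-\alpha}\calO_\nu(b,R),\qquad o^*(R):=\sum_{k\ge0}16^{-k\eta}\max_{Q\in\calD_k(R)}o(Q)\lesssim\|b\|_\calB.
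$$

We begin by proving that
\begin{equation}\label{eq:fracJN}
\begin{split}
\ave{|b-\ave{b}_R|^\tau\lambda^\tau}_R^{1/\tau}&\lesssim o^*(R)|R|^\alpha\mu_R,\\
\ave{|b-\ave{b}_R|^\sigma\mu^{-\sigma}}_R^{1/\sigma}&\lesssim o^*(R)|R|^\alpha/\lambda_R.
\end{split}
\end{equation}
Telescoping gives $|b-\ave{b}_R|\le16\sum_{k\ge0}b_k$ a.e.\ on $R$, where $b_k:=\sum_{Q\in\calD_k(R)}\osc(b,Q)1_Q$.
Let $1/u=1/p-3\eta$. Then $u<\tau$ and $\alpha+1/\tau=\eta+1/u$. Using Lemma \ref{lem:weights}(1) twice, together with $\ell^u\subset\ell^\tau$, we find
\begin{align*}
\|b_k\lambda\|_{L^\tau}&\lesssim\Big(\sum_{Q\in\calD_k(R)}\big(o(Q)|Q|^{\eta+1/u}\mu_Q\big)^\tau\Big)^{1/\tau}\\
&\le\max_{Q\in\calD_k(R)}o(Q)\,(16^{-k}|R|)^\eta\|\mu\|_{L^u(R)}
\lesssim16^{-k\eta}\max_{Q\in\calD_k(R)}o(Q)\,|R|^{\alpha+1/\tau}\mu_R.
\end{align*}
Summing over $k$ gives the first estimate in \eqref{eq:fracJN}. The second one is the first one with $(q',p',1/\lambda,1/\mu)$ in place of
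$(p,q,\mu,\lambda)$; this substitution preserves $\alpha$ and $\nu$.

Next we decompose the kernel. Let $\calD_Z$ be the family of Zygmund rectangles whose sides are dyadic intervals.
Given $x,y$ with $t_1t_2t_3\ne0$, let $R(x,y)\in\calD_Z$ be the rectangle that contains $x$ and satisfies
$$
t_1\le\ell(I^1)<2t_1,\qquad\max(t_2,t_3/t_1)\le\ell(I^2)<2\max(t_2,t_3/t_1).
$$
For $R=R(x,y)$ we have $t_3\le\ell(I^3)\sim\max(t_1t_2,t_3)$. Hence $x,y\in R^*$, where $R^*\in\calR_Z$ is concentric with $R$ and has
side lengths $3\ell(I^1)$, $3\ell(I^2)$, $9\ell(I^3)$. Moreover, $|R|\sim\max(t_1t_2,t_3)^2$, so \eqref{eq:size} with $\theta=1-\eta/2$ gives
$$
|K(x,y)|\lesssim\frac1{|R|}\Big(\frac{|R|}{t_1t_2t_3}\Big)^{\eta/2}.
$$
The last factor has norm $\lesssim1$ in $L^{1/\eta}(R^*\times R^*)$ with respect to the normalized measure. For $R\in\calD_Z$ define
$$
k_R(x,y):=1_{\{R(x,y)=R\}}\lambda(x)(b(x)-b(y))K(x,y)\mu(y)^{-1}.
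$$
We estimate $|b(x)-b(y)|\le|b(x)-\ave{b}_{R^*}|+|b(y)-\ave{b}_{R^*}|$ and apply \eqref{eq:fracJN} and Lemma \ref{lem:weights}(1) on $R^*$.
Since $1/q_0'=1/\tau+\eta$ and $1/p_0'=1/\sigma+\eta$, H\"older's inequality yields
\begin{equation}\label{eq:kR}
\|k_R\|_{L^{q_0'}_x(L^{p_0'}_y)}\lesssim o^*(R^*)|R|^{\alpha-1},
\end{equation}
where both measures are normalized on $R^*$. Consequently, for $F,G\ge0$,
$$
\iint|k_R(x,y)|F(y)G(x)\ud y\ud x\lesssim o^*(R^*)\cdot|R|^{1/p}\ave{F^{p_0}}_{R^*}^{1/p_0}\cdot|R|^{1/q'}\ave{G^{q_0}}_{R^*}^{1/q_0}.
$$
Choose $s\in(p,q)$, so that $p_0<p<s$ and $q_0<q'<s'$. We sum over $R$ using H\"older's inequality with the exponents $s$ and $s'$.
Each $R^*$ is a union of $81$ dyadic translates of $R$. So we may apply Lemma \ref{lem:embed} to $F^{p_0}$ with $(a,c)=(p/p_0,s/p_0)$, and to
$G^{q_0}$ with $(a,c)=(q'/q_0,s'/q_0)$. For every $\calG\subset\calD_Z$ this gives
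\begin{equation}\label{eq:tail}
\sum_{R\in\calG}\iint|k_R(x,y)|F(y)G(x)\ud y\ud x\lesssim\sup_{R\in\calG}o^*(R^*)\|F\|_{L^p}\|G\|_{L^{q'}}.
\end{equation}
Take $\calG=\calD_Z$, $F=|f|\mu$ and $G=|g|/\lambda$. We see that the integral in \eqref{eq:rep} converges absolutely, and
Lemma \ref{lem:rep}(2) gives the asserted bound.

Finally, assume \eqref{eq:vanish}. For fixed $k$ we have $\min_{Q\in\calD_k(R^*)}\rho(Q)\to\infty$ as $\rho(R)\to\infty$, and so
$o^*(R^*)\to0$ by dominated convergence. For each $L$, only finitely many $R\in\calD_Z$ satisfy $\rho(R)\le L$. By \eqref{eq:tail}, the operator
$F\mapsto\lambda\,\calC(F/\mu)$ from $L^p$ to $L^q$ is therefore a norm limit of finite sums of the integral operators with kernels $k_R$.
Each of these is compact, since $k_R\in L^q_x(L^{p'}_y)$ by \eqref{eq:kR} and finite sums of tensor products are dense in that space.
\end{proof}

We have now proved our main result on boundedness.
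\begin{thm}\label{thm:main}
Let $T$ be a non-degenerate Zygmund CZO with full decay, and let $b\in L^1_{\loc}$. For all $1<p,q<\infty$, $\mu\in\calA_p$ and
$\lambda\in\calA_q$ we have
$$
\|[b,T]\|_{L^p_\mu\to L^q_\lambda}\sim\|b\|_\calB,
$$
where $\|b\|_\calB$ is defined in \eqref{eq:main}. The upper bound does not require non-degeneracy.
\end{thm}
\begin{proof}
The lower bound is Theorem \ref{thm:nec}. The upper bound is Theorem \ref{thm:bloom} and (T4) for $p=q$,
Proposition \ref{prop:UV} for $p>q$ and Proposition \ref{prop:pq} for $p<q$. If $\|b\|_\calB=0$, then $b$ is constant and there is nothing to prove.
\end{proof}

\section{Necessity and sufficiency results for compactness}
\subsection{Necessity}
\begin{thm}\label{thm:compnec}
Let $T$ be a non-degenerate Zygmund CZO with any exponent $\theta\in(0,1]$, and suppose that $[b,T]\colon L^p_\mu\to L^q_\lambda$ is compact.
Then $b$ agrees a.e.\ with a function of $x_3$. If $p\le q$, then \eqref{eq:vanish} holds as well.
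\end{thm}
\begin{proof}
We verify \eqref{eq:thin}. Fix $R_0$ and $i$, and write $\calP_n:=\calP_n^i(R_0)$. By \eqref{eq:AWF} it suffices to show, for $j=1,2$, that $S_n(\calC)\to0$, where
$$
S_n(X):=\sum_{R\in\calP_n}\ave{X\varphi_{R,j},\psi_{R,j}},\qquad X\colon L^p_\mu\to L^q_\lambda.
$$
The rectangles of $\calP_n$ are congruent and tile $R_0$, so $\sum_{R\in\calP_n}1_{\wh R}\lesssim1_{\wh R_0}$. With random signs we get
$$
|S_n(X)|=\Big|\E\Big\langle X\sum_R\eps_R\varphi_{R,j},\sum_R\eps_R\psi_{R,j}\Big\rangle\Big|
\lesssim\|X\|\|1_{R_0}\|_{L^p_\mu}\|1_{\wh R_0}\|_{L^{q'}_{1/\lambda}},
$$
uniformly in $n$. As $L^q_\lambda$ has the approximation property, $\calC$ is a norm limit of finite rank operators.
Hence it is enough to consider $Xf=\ave{f,h}k$ with $h\in L^{p'}_{1/\mu}$ and $k\in L^q_\lambda$. These functions are locally integrable, and so
$$
|S_n(X)|\lesssim\Big(\max_{R\in\calP_n}\int_R|h|\Big)\int_{\wh R_0}|k|\to0.
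$$
The first claim now follows from Lemma \ref{lem:x3}.

Let $p\le q$. By \eqref{eq:single} and compactness, it suffices to show that $u_{R,j}\to0$ weakly in $L^p_\mu$ as $\rho(R)\to\infty$.
These functions are bounded in $L^p_\mu$, so we only need $\int_B|u_{R,j}|\mu\to0$ for each cube $B$. With $s>p$ as in Lemma \ref{lem:weights}(1),
$$
\int_B|u_{R,j}|\mu\lesssim|R|^{1/s-1/p}|R\cap B|^{1/s'}=\Big(\frac{|R\cap B|}{|R|}\Big)^{1/p-1/s}|R\cap B|^{1/p'}.
$$
If the right side stays away from zero along a sequence of rectangles, then $|R\cap B|$ is bounded below and $|R|$ is bounded above along it.
The first property bounds all side lengths from below and makes $R$ meet $B$. The second then bounds the side lengths from above.
Thus $\rho(R)$ is bounded along the sequence.
\end{proof}

\begin{cor}\label{cor:const}
Let $T$ be a non-degenerate Zygmund CZO with any exponent $\theta\in(0,1]$, and let $1<p,q<\infty$. Suppose that $\mu/\lambda$ is independent of
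$x_1$ or of $x_2$; for instance, $\mu=\lambda=1$. Then $[b,T]\colon L^p_\mu\to L^q_\lambda$ is compact if and only if $b$ is constant.
\end{cor}
\begin{proof}
Let the commutator be compact. Then $b$ is a function of $x_3$, so $\calO_\nu(b,R)$ is invariant under translations of $R$ in one coordinate direction.
If $p\le q$, then \eqref{eq:vanish} forces $\calO_\nu(b,R)=0$ for all $R$. If $p>q$, then $M_\nu^\#b$ is independent of one variable and
belongs to $L^r(\R^3)$ by Theorem \ref{thm:nec}, so it vanishes. In both cases $b$ is constant. The converse is trivial.
\end{proof}

\subsection{Sufficiency}
Let $b$ be a function of $x_3$. Call a bounded measurable set $\Omega\subset\R^3$ \emph{good} if $\mu^{\pm1}$ and $\lambda^{\pm1}$ are bounded on
$\Omega$ and $b(x)=\beta(x_3)$ on $\Omega$ for some $\beta\in C_c(\R)$. By Lusin's theorem, every cube $B$ has good subsets $\Omega$ with
$|B\setminus\Omega|$ as small as we like.

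\begin{lem}\label{lem:good}
Let $T$ be a Zygmund CZO with full decay, $p\ge q$ and $\|b\|_\calB<\infty$. If $\Omega$ is good, then
$1_\Omega\calC1_\Omega\colon L^p_\mu\to L^q_\lambda$ is compact.
\end{lem}
\begin{proof}
Restriction maps $L^p_\mu$ boundedly to $L^q(\Omega)$, and $L^q(\Omega)$ embeds in $L^q_\lambda$. So it suffices to show that
$1_\Omega[\beta,T]1_\Omega$ is compact on $L^q(\Omega)$. By (T1) and uniform approximation we may assume that $\beta$ is Lipschitz.
Then \eqref{eq:size} with $\theta=1/2$ gives
$$
|\beta(x_3)-\beta(y_3)||K(x,y)|\lesssim_\beta(t_1t_2t_3)^{-1/2},
$$
which is locally integrable. By Lemma \ref{lem:rep}(2) our operator is an integral operator. By Young's inequality it is a norm limit of
operators with bounded kernels on $\Omega\times\Omega$, and these are compact.
\end{proof}

\begin{thm}\label{thm:comp}
Let $T$ be a non-degenerate Zygmund CZO with full decay, $b\in L^1_{\loc}$, $1<p,q<\infty$, $\mu\in\calA_p$ and $\lambda\in\calA_q$.
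Then $[b,T]\colon L^p_\mu\to L^q_\lambda$ is compact if and only if all of the following hold:
\begin{enumerate}
\item $\|b\|_\calB<\infty$;
\item $b$ agrees a.e.\ with a function of $x_3$;
\item in the case $p\le q$, the vanishing condition \eqref{eq:vanish} is satisfied.
\end{enumerate}
\end{thm}
\begin{proof}
Necessity follows from Theorems \ref{thm:nec} and \ref{thm:compnec}, and sufficiency for $p<q$ from Proposition \ref{prop:pq}.
Let $p\ge q$, and put $r=\infty$ if $p=q$. We may assume that $\|b\|_\calB=1$. Whenever \eqref{eq:UV} holds for some weights $U,V$, H\"older's inequality gives
\begin{equation}\label{eq:err}
\|\calC-1_\Omega\calC1_\Omega\|\le\|\calC1_{\Omega^c}\|+\|1_{\Omega^c}\calC\|\lesssim\|U1_{\Omega^c}\|_{L^r}+\|V1_{\Omega^c}\|_{L^r}.
\end{equation}
By Lemma \ref{lem:good} it is enough to make the right side arbitrarily small with $\Omega$ good. For $p>q$ this follows at once from
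Proposition \ref{prop:UV}, since $r<\infty$.

Let $p=q$ and $0<\eps<1$. Choose $L$ so that $\calO_\nu(b,R)\le\eps$ when $\rho(R)>L$. The rectangles with $\rho(R)\le L$ lie in a cube
$[-L_1,L_1]^3$ and have measure at least some $c>0$. Let $\gamma\in(0,1)$ be a small constant, to be chosen independently of $\eps$.
Put $L_2:=L_1\eps^{-1/\gamma}$ and $B:=[-L_2,L_2]^3$. Take a good set $\Omega\subset B$ such that $N:=B\setminus\Omega$ has positive measure and
$$
2\eps^{-1/\gamma}(|N|/c)^{1/2}\le1.
$$
Let $W$ be the Rubio de Francia majorant of $1_N$ in $L^2$, and define
$$
h:=\sum_{i=1}^3\log^+\frac{|x_i|}{L_1}+\log^+(\eps^{-1/\gamma}W),\qquad U:=\max(\eps,e^{-\gamma h}).
$$
By \eqref{eq:logbmo}, \eqref{eq:RdF} and the fact that $\log|\cdot|\in\operatorname{BMO}(\R)$, the norm $\|h\|_{\bmo}$ is bounded by an absolute constant.
Hence $\|\log U\|_{\bmo}\lesssim\gamma$. By Lemma \ref{lem:weights}(2) we can fix $\gamma$ so that $[\mu U]_p+[\lambda/U]_p\lesssim1$.

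Outside $B$, and also on $N$, we have $\gamma h\ge\log(1/\eps)$. Thus $U=\eps$ on $\Omega^c$. If $\rho(R)\le L$, then
$$
\ave{h}_R\le\eps^{-1/\gamma}\ave{W}_R\le\eps^{-1/\gamma}c^{-1/2}\|W\|_{L^2}\le1,
$$
so that $U_R\ge1/e$. If $\rho(R)>L$, we use $U_R\ge\eps$. In both cases $\osc(b,R)\le e(\nu U)_R$.
Theorem \ref{thm:bloom}, applied to the pairs $(\mu U,\lambda)$ and $(\mu,\lambda/U)$, now gives \eqref{eq:UV} with $V=U$ and with a constant independent of $\eps$.
The right side of \eqref{eq:err} equals $2\eps$, and the proof is complete.
\end{proof}

\begin{rem}\label{rem:nonconst}
Non-constant symbols do occur in Theorem \ref{thm:comp}. Let $p=q$, $\lambda=1$ and $\mu(x)=(1+|x_1|)^a(1+|x_2|)^a$ with $0<a<1/p'$.
Then $\mu\in\calA_p$ and
$$
\nu_R\sim\prod_{i=1}^2\big(1+|c_{I^i}|+\ell(I^i)\big)^a.
$$
Let $b(x)=\beta(x_3)$ with $\beta\in C_c^\infty(\R)$. Then $\osc(b,R)$ is bounded, and it tends to zero as
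$|c_{I^3}|+|\log\ell(I^3)|\to\infty$. If this last quantity stays bounded while $\rho(R)\to\infty$, then $\nu_R\to\infty$, because
$\ell(I^1)\ell(I^2)=\ell(I^3)$. So \eqref{eq:vanish} holds and $[b,T]\colon L^p_\mu\to L^p$ is compact.
\end{rem}

\appendix

\section{A concrete Zygmund kernel with slow decay}\label{app}
For $0<\theta<1$ let
$$
K_\theta(x,y):=\frac{D_\theta(t_1,t_2,t_3)}{(x_1-y_1)(x_2-y_2)(x_3-y_3)}.
$$
The factor $D_\theta$ is a smooth function of $\log(t_1t_2/t_3)$, and each of its derivatives in that variable is $O(D_\theta)$.
Hence this convolution kernel satisfies the regularity conditions of \cite{HLLT} with decay exponent $\theta$. It is odd in each variable, so all
cancellation integrals of \cite{HLLT} vanish, and so do the partial kernels. By \cite{HLLT} and \cite{HLMV}, its principal value defines a
Zygmund CZO $T_\theta$ with exponent $\theta$. Taking $x-y=(2\delta_1,2\delta_2,4\delta_1\delta_2)$ shows that $T_\theta$ is non-degenerate.
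That slow decay obstructs weighted bounds for the operator itself was shown in \cite{HLMV}. For commutators we have the following.

\begin{prop}
Let $0<\theta<1$.
\begin{enumerate}
\item If $1/p-1/q>\theta$, then $[b,T_\theta]\colon L^p\to L^q$ is bounded only for constant $b$.
\item For every $1<p<\infty$ there are $\mu,\lambda\in\calA_p$ and a symbol $b$ with $\|b\|_{\bmo(\mu/\lambda)}<\infty$ such that
$[b,T_\theta]\colon L^p_\mu\to L^p_\lambda$ is unbounded.
\end{enumerate}
\end{prop}
\begin{proof}
Let $p\le q$, $0\le a<1/p'$ and $0\le c<1/q$. Then $\mu:=|x_1x_2|^a\in\calA_p$ and $\lambda:=|x_1x_2|^{-c}\in\calA_q$.
We claim that if $b$ is a non-constant function of $x_3$ and $[b,T_\theta]\colon L^p_\mu\to L^q_\lambda$ is bounded, then
\begin{equation}\label{eq:sharp}
\alpha+a+c\le\theta.
\end{equation}
Take two Lebesgue points at which $b$ has different values. Near them we find compact sets $E,F\subset\R$ of positive measure, with $\max E<\min F$,
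on which $b$ is bounded, and constants $|\zeta|=1$ and $c_0>0$ such that
$\operatorname{Re}[\zeta(b(x_3)-b(y_3))]\ge c_0$ for all $x_3\in F$ and $y_3\in E$. For small $\eps>0$ let
$$
f:=1_{[\eps,2\eps]^2\times E},\qquad g:=1_{[3\eps,4\eps]^2\times F}.
$$
If $f(y)g(x)\ne0$, then $K_\theta(x,y)$ is positive and comparable to $\eps^{2\theta-2}$. By Lemma \ref{lem:rep}(1), with constants independent of $\eps$,
$$
\eps^{2+2\theta}\lesssim|\Lambda_b(f,g)|\lesssim\|f\mu\|_{L^p}\|g/\lambda\|_{L^{q'}}\sim\eps^{2(1+\alpha+a+c)}.
$$
Letting $\eps\to0$ proves \eqref{eq:sharp}.

In (1), boundedness implies that $b$ is a function of $x_3$, by Theorem \ref{thm:nec} and Lemma \ref{lem:x3}. So the claim with $a=c=0$ shows that $b$ is constant.
For (2), choose $a$ and $c$ with $\theta<a+c<1$, and let $b(x):=|x_3|^{a+c}$. Then
$$
\osc(b,R)\le\ell(I^3)^{a+c}=(\ell(I^1)\ell(I^2))^{a+c}\lesssim\nu_R
$$
for all $R\in\calR_Z$, while \eqref{eq:sharp} fails.
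\end{proof}

For $\theta<\alpha\le1/2$, the right side of \eqref{eq:LM} is finite for $b(x)=|x_3|^{2\alpha}$. Part (1) therefore shows that \eqref{eq:LM} fails for
$T_\theta$ throughout this range. For $\alpha>1/2$ both sides of \eqref{eq:LM} are finite only for constants, by \cite{LM}.

\end{document}
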